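# The Strongest Superradiant Instability of the 2+1 Dimensional Analog Black Hole in the Photon-Fluid Model

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we study the largest growth rate $G(\Omega_H)$ of phonon modes around the rotating photon-fluid black hole, taken over all masses, azimuthal numbers and overtones. We confine every growing mode to an explicit frequency window and bound its growth rate. We then derive the spectrum of light quasibound states by a controlled asymptotic matching that is uniform in the spin $\Omega_H$. We prove that $G$ is positive at every spin and attains a maximum at a finite spin, and we find its sharp asymptotics, with constants, at both ends: $G\simeq8.08\times10^{-4}\,\Omega_H^8$ for slow rotation and $G\simeq0.152\,\Omega_H^{-5}(\ln\Omega_H)^{-7}$ for fast rotation. At large spin, the fastest modes leave the superradiant threshold and have the small mass $7/(2\Omega_H\ln\Omega_H)$.

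## 1 Introduction

A wave trapped near a rotating black hole can be amplified repeatedly by superradiance, producing the black hole bomb [1]. For a massive field on Kerr, the growth rate has been approximated for light [2] and heavy [3] fields and computed numerically [4]. Growing modes were constructed rigorously in [5].

The photon-fluid model provides an analog of this effect, because its phonons acquire a mass [6]. Unlike Kerr, the analog black hole has no upper limit on its spin $\Omega_H$. Ciszak and Marino [7] found its growing modes and scalar clouds numerically. Hod [8] obtained the cloud spectrum at large spin by the WKB method, with the limiting mass-to-frequency ratio $\sqrt{32/27}$. Senjaya and Ponglertsakul [9], following [10], used a confluent Heun polynomial condition to write a formula for the quasibound frequencies. They concluded that no superradiant bound state survives at large spin.

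More recently, Liu and Guo [11] found that this formula disagrees with continued fraction results for nonzero azimuthal number. Their numerical growth rates peak at masses close to the superradiant threshold. The largest is about $1.13\times10^{-5}$, at $\Omega_H\approx1.22$. None of these works controls all modes at once, or determines the strength of the instability at large spin.

Let $G(\Omega_H)$ be the supremum of $\operatorname{Im}\omega$ over all growing modes, for all phonon masses $\mu\ge0$ and all azimuthal numbers $m$. We write $f\simeq g$ when $f/g\to1$. Our main result is that $G$ is positive for every $\Omega_H>0$, attains its supremum, and satisfies

$$G\simeq\frac{4\cdot7^7}{243\cdot8^8}\,\Omega_H^{8}\qquad(\Omega_H\to0),\tag{1}$$

$$G\simeq\frac{2\pi}{243}\left(\frac{7}{2e}\right)^{7}\frac{1}{\Omega_H^{5}(\ln\Omega_H)^{7}}\qquad(\Omega_H\to\infty).\tag{2}$$

Modes that asymptotically achieve these rates have $|m|=1$, with $\mu\simeq7\Omega_H/8$ in (1) and $\mu\simeq7/(2\Omega_H\ln\Omega_H)$ in (2).

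The matching scheme goes back to Detweiler [2]. Monotone currents and continuation in the radial variable are established tools of mode stability [12–14]. The currents used here, and the estimates uniform in the spin, are derived below.

Sections 2 and 3 describe the model and its radial equation. Section 4 gives bounds valid for every growing mode. In Sec. 5 we obtain the light quasibound states and show that no other low frequency mode grows faster. Section 6 proves (1) and (2), together with their versions for each $m$. We conclude in Sec. 7.

## 2 The Photon-Fluid Model

We set the horizon radius and the speed of sound to one. In the long wavelength regime, density fluctuations obey $(\Box-\mu^2)\Phi=0$ on the metric [7]

$$-\left(1-\frac1x\right)dt^2+\left(1-\frac1x\right)^{-1}dx^2+x^2\left(d\theta-\frac{\Omega_H}{x^2}dt\right)^2,\qquad x>1.$$

We take $\Omega_H>0$. The mass $\mu$ and azimuthal number $m$ are denoted $\varpi$ and $m_\ell$ in [9].

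## 3 The Analog Klein-Gordon Equation

Let $\Phi=e^{-i\omega t+im\theta}\psi(x)$ with $\omega=\omega_R+i\omega_I$, and define

$$z=x-1,\qquad s=\ln z,\qquad a=m\Omega_H,\qquad\delta=a-\omega_R.$$

With a prime denoting $d/ds$, the radial equation is

$$\psi''+U\psi=0,\qquad U=\left(\omega x-\frac ax\right)^2-V,\qquad V=\frac{m^2z}{x}+\mu^2zx.\tag{3}$$

Expanding the square separates an inner potential from an outer one,

$$U=-L^2+\frac{m^2}{x}+\frac{a^2}{x^2}+\beta z-\kappa^2z^2,\tag{4}$$

where

$$L^2=m^2+2a\omega-\omega^2,\qquad\kappa^2=\mu^2-\omega^2,\qquad\beta=\omega^2-\kappa^2.$$

We normalize the ingoing Frobenius solution by $\psi=z^{i(a-\omega)}(1+O(z))$ at the horizon. It is a *quasibound state* if, with $\operatorname{Re}\kappa>0$,

$$\psi\simeq\text{const}\cdot e^{-\kappa z}z^{\beta/(2\kappa)-1/2},\qquad z\to\infty.\tag{5}$$

A *growing mode* is a quasibound state with $\omega_I>0$. These are precisely the solutions with $\omega_I>0$ that decay at both ends. By the symmetry $(\omega,m)\to(-\bar\omega,-m)$, we may take $m\ge0$.

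Write $\bar\psi\psi'=P+iF$ and $d=a/x^2-\omega_R$. Equation (3) gives

$$P'=|\psi'|^2+\left(V+\omega_I^2x^2-x^2d^2\right)|\psi|^2,\qquad F'=2\omega_Ix^2d\,|\psi|^2.\tag{6}$$

## 4 Growing Quasibound States

In this section we consider an arbitrary growing mode, with no restriction on the parameters.

Both $P$ and $F$ vanish at $s=\pm\infty$, so $\int x^2d\,|\psi|^2ds=0$. If $m=0$, this forces $\omega_R=0$ and then $P'>0$, which is impossible. Hence $m\ge1$, and $d$ must change sign, so $0<\omega_R<a$. The sign changes at the corotation radius

$$x_c=\sqrt{a/\omega_R}.$$

Since $F$ increases before $x_c$ and decreases after it, $F>0$ everywhere.

### 4.1 The Frequency Window

We first show that $\operatorname{Re}\kappa^2>0$. Suppose instead that $K=\operatorname{Re}(\omega^2)-\mu^2\ge0$.

Since $\operatorname{Im}\kappa^2<0$, we have $-\pi/2<\arg\kappa<0$. The expansion (5) holds throughout the first quadrant of $z$ [15, §2.7], so $\psi$ decays exponentially along the ray $z=iy$, $y>0$. On this ray, (3) holds with primes denoting $y\,d/dy$. The current $J=\operatorname{Im}(x\bar\psi\psi')$ vanishes at both ends and satisfies

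$$J'=y\left|\psi'+\tfrac12\psi\right|^2+\left(-\operatorname{Im}(xU)-\tfrac y4\right)|\psi|^2.$$

From (4) with $x=1+iy$,

$$-\operatorname{Im}(xU)=2\omega_I\delta+6\omega_R\omega_Iy^2+y\left[m^2+2\left(a\omega_R-\operatorname{Re}(\omega^2)\right)+\frac{a^2}{1+y^2}+K(1+y^2)-2K\right].$$

We have $\operatorname{Re}(\omega^2)<a\omega_R$ and $K<a^2$. The last three terms in the bracket sum to at least $2a\sqrt K-2K\ge0$. Thus $-\operatorname{Im}(xU)\ge m^2y$ and $J'>0$, a contradiction. Therefore

$$\operatorname{Re}(\omega^2)<\mu^2.\tag{7}$$

We now return to the real axis and define

$$Q(h,x)=V+\omega_I^2x^2+x^2d\,(2h-d),\qquad H=-\frac{\omega_IP}{F}.$$

For constant $h$, (6) gives

$$(\omega_IP+hF)'=\omega_I\left(|\psi'|^2+Q(h,x)|\psi|^2\right).\tag{8}$$

It also gives $H'=-(\omega_I/F)\left(|\psi'|^2+Q(H,x)|\psi|^2\right)$. Since $|\psi\psi'|^2=P^2+F^2$, it follows that

$$H'\le-2\sqrt{Q(H,x)}\,\sqrt{\omega_I^2+H^2}\qquad\text{wherever }Q(H,x)\ge0.\tag{9}$$

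The boundary conditions imply

$$H(-\infty)=-\frac{\omega_I^2}{\delta}<0,\qquad H(+\infty)=-\omega_I\frac{\operatorname{Re}\kappa}{\operatorname{Im}\kappa}>0.$$

We use three choices of $h$.

**(i) $h=\delta/2$.** Here $Q=V+\omega_I^2x^2+az(x+1)d$. Using $\omega_R<a$,

$$Q\ge zx\left[\mu^2-a^2\frac{(x-1)(x+1)^2}{x^3}\right]\ge zx\left[\mu^2-\frac{32}{27}a^2\right].$$

The current in (8) vanishes at both ends, so $Q$ cannot be nonnegative everywhere. Hence $\mu^2<32a^2/27$.

Alternatively, (7) gives $V+\omega_I^2x^2\ge\omega_R^2zx$. Minimizing the resulting quadratic in $\omega_R$, we find for $x\le3/2$

$$Q(\delta/2,x)\ge a^2z\,\frac{(x+1)(4-x-x^2)}{4x^2}\ge\frac{a^2z}{16}.\tag{10}$$

Integrating (8) from the horizon then gives $H<\delta/2$ for $x\le3/2$.

**(ii) $h=-\omega_R/2$.** Here $Q=V+\omega_I^2x^2-ad$, which is positive for $x\ge x_c$. Integrating (8) from infinity gives

$$H>-\omega_R/2\qquad(x\ge x_c).\tag{11}$$

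**(iii) $h=a/(2x^2)$.** Here $h'=-2(z/x)h$ and

$$Q\left(\frac{a}{2x^2},x\right)=\frac{m^2z}{x}+a\omega_R+\mu^2zx-\operatorname{Re}(\omega^2)\,x^2.\tag{12}$$

Suppose (12) is at least $z^2/x^2$ on $1<x\le X$. At a first point where $H=h$, (9) would give $H'<h'$, which is impossible. Thus $H<a/(2x^2)$ on this interval. Since $H(+\infty)>0$, the supposition cannot hold for all $X$.

It would hold for all $X$ if $\operatorname{Re}(\omega^2)\le0$. It would also hold if $\operatorname{Re}\kappa^2\ge\omega_R^3/(4\delta)$, because (12) is bounded below by

$$\frac{m^2z}{x}+\omega_R\delta-\omega_R^2z+\operatorname{Re}(\kappa^2)z^2.$$

We have proved that every growing mode lies in the window

$$\boxed{\,0<\omega_R<a,\qquad0<\operatorname{Re}(\omega^2)<\mu^2<\tfrac{32}{27}a^2,\qquad\operatorname{Re}\kappa^2<\frac{\omega_R^3}{4\delta}.\,}\tag{13}$$

In particular, massless phonons have no growing modes at any spin. The constant $32/27$ is the one found by Hod for clouds at large spin [8].

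### 4.2 The Barrier Bound

Take $x_c\le x_1<x_2$. Suppose that $H(x_1)<\omega_R/2$, and that $Q(H,x)\ge q(x)^2$ on $[x_1,x_2]$ for some $q\ge0$. Put $S=\int_{x_1}^{x_2}q\,dx/z$.

By (9), $\operatorname{arsinh}(H/\omega_I)$ falls by at least $2S$ across the interval. By (11), it falls by less than $2\operatorname{arsinh}(\omega_R/2\omega_I)$. Therefore

$$\boxed{\ \omega_I\le\frac{\omega_R}{2\sinh S}.\ }\tag{14}$$

For $x\ge x_c$, $Q(h,x)$ is nonincreasing in $h$, so an upper bound on $H$ gives a lower bound on $Q(H,x)$. Moreover, by (7), the expression (12) is at least

$$q_0^2=\frac{m^2z}{x}+\omega_R(a-\omega_Rx).$$

This yields three admissible values of $S$.

* For $x\le m/\omega_R$, we have $q_0^2\ge m^2z/x-\omega_R^2z\ge m^2z^2/x^2$. Thus (iii) applies, and it gives $H(x_c)<\omega_R/2$. When $\Omega_H<1$, the interval $[x_c,m/\omega_R]$ has logarithmic length greater than $\ln(1/\Omega_H)$. We may take
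$$S_1=m\ln(1/\Omega_H)\qquad(\Omega_H<1).\tag{15}$$

* For $x\le x_c^2$, we have $q_0^2\ge m^2z/x$, so (iii) again applies. If $\omega_R\le a/2$, then $a-\omega_Rx\ge(1-2^{-1/4})a>a/7$ on $[x_c,x_c^{3/2}]$. On this interval we use $q=(z/x)\sqrt{m^2+a\omega_R/7}$, obtaining
$$S_2=\tfrac14\sqrt{m^2+a\omega_R/7}\;\ln(a/\omega_R)\qquad(\omega_R\le a/2).\tag{16}$$

* If $\omega_R\ge a/2$, then $x_c\le\sqrt2$ and $\delta\le\omega_R$. Applying (10) on $[\sqrt2,3/2]$ gives the integral $\frac a2\big(\sqrt{1/2}-(\sqrt2-1)^{1/2}\big)>a/32$. We may take
$$S_3=a/32\qquad(\omega_R\ge a/2).\tag{17}$$

## 5 Light Quasibound States

We now fix $m\ge1$ and study low frequencies, allowing the spin to tend to zero, stay finite or diverge.

All limits are taken along sequences. It suffices to prove each asymptotic statement along a subsequence of any given sequence, so we pass to subsequences freely. Constants $C,c>0$ do not depend on the term of the sequence.

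Set $\rho=1+a$. We assume $\omega_R>0$ and that, for some scale $\varepsilon>0$,

$$\omega\to0,\qquad a|\omega|\le C,\qquad\rho\omega_I\to0,\qquad|\beta|+|\kappa|\le C\varepsilon,\qquad\rho\varepsilon\to0.\tag{18}$$

We may then assume $a\to a_0\in[0,\infty]$, $L\to L_0$, $\beta/\varepsilon\to b$ and $\kappa/\varepsilon\to k$. The limit $L_0$ is real and at least $m$. We write $l=\operatorname{Re}L$.

### 5.1 Far Field Solution

In the variable $y=\varepsilon z$, the coefficients of (3) converge locally uniformly on $y>0$ to those of

$$\chi''+\left(-L_0^2+by-k^2y^2\right)\chi=0.\tag{19}$$

Let $\chi\simeq y^{L_0}$ be the solution regular at $y=0$, and define

$$\mathcal N=\int_0^\infty y|\chi|^2dy\in(0,\infty].$$

For $b=1$ and $k=1/(2N)$,

$$\chi=y^{L_0}e^{-y/2N}\,{}_1F_1\left(L_0+\tfrac12-N;\,2L_0+1;\,y/N\right).$$

For real $N>0$, this grows exponentially unless $N=n+L_0+\frac12$ with $n=0,1,2,\dots$. For those values it reduces to a Laguerre function. The standard Laguerre integral gives $\mathcal N=\mathcal N_n(L_0)$, where

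$$\mathcal N_n(\ell)=\frac{2\left(n+\ell+\frac12\right)^{2\ell+3}n!\,\Gamma(2\ell+1)^2}{\Gamma(n+2\ell+1)}.\tag{20}$$

For $b=1$ and $k=0$, we have $\chi\propto J_{2L_0}(2\sqrt y)$ and $\mathcal N=\infty$. Consequently,

$$b=1,\ k\ge0\quad\Longrightarrow\quad\mathcal N\ge\mathcal N_*(L_0),\qquad\mathcal N_*(\ell)=\min_n\mathcal N_n(\ell).\tag{21}$$

Since $\mathcal N_n$ grows like $n^3$, locally uniformly in $\ell$, the minimum exists and is continuous in $\ell$.

### 5.2 Near Horizon Solution

Put $\nu=\sqrt{1/4-a^2}$ and define

$$B(a,\ell)=\left|\frac{\Gamma(\ell+\frac12+ia+\nu)\,\Gamma(\ell+\frac12+ia-\nu)}{\Gamma(1+2ia)\,\Gamma(2\ell)}\right|^2.\tag{22}$$

Stirling's formula and the duplication formula give, uniformly for bounded $\ell$,

$$B(a,\ell)\simeq\frac{2\pi}{a\,\Gamma(\ell)^2}\left(\frac a2\right)^{2\ell},\qquad a\to\infty.\tag{23}$$

In particular, $B$ and $aB$ are both at most $C\rho^{2\ell}$.

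If $a_0<\infty$, then $L_0=m$. By continuity of the Frobenius solution in the parameters, $\psi$ converges locally with its derivative to

$$z^{ia}x^{1/2+\nu}\,{}_2F_1\left(ia+\tfrac12+\nu+m,\ ia+\tfrac12+\nu-m;\ 1+2ia;\ -z\right),$$

evaluated at $a=a_0$. By the connection formula at infinity [15, Ch. 15], its squared modulus is asymptotic to $z^{2m}/B(a_0,m)$, and its logarithmic derivative tends to $m$.

If $a_0=\infty$, we show in Appendix A that, locally in $z/a$ and with derivatives,

$$a^{-1/2}\psi\longrightarrow\sqrt{\pi/2}\;e^{-i\pi(2L_0+1)/4}H^{(2)}_{L_0}(a/z).\tag{24}$$

For large $z/a$, the modulus of this limit is asymptotic to $\Gamma(L_0)(2z/a)^{L_0}/\sqrt{2\pi}$, and its logarithmic derivative tends to $L_0$.

Let $\eta$ denote any quantity whose modulus has a limit superior, along the sequence, that tends to zero as an auxiliary constant $R\to\infty$. By (23), both cases give, at $z=R\rho$,

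$$|\psi|^2=\frac{z^{2l}}{B(a,l)}(1+\eta),\qquad\frac{\psi'}{\psi}=L+\eta.\tag{25}$$

We also need the flux,

$$F\big|_{z=\rho}=\delta\,(1+o(1))+O(\omega_I).\tag{26}$$

For $a_0=\infty$, this holds because the limit in (24) has unit flux and $\delta\simeq a$. For finite $a_0$, (6) gives $(F-\delta z^{2\omega_I})'=\omega_I\,O(z^{1+2\omega_I})$ on $z\le\rho$, and we integrate from the horizon. This argument allows either sign of $\omega_I$.

### 5.3 Matching the Solutions

Consider the overlap region $R\rho\le z\le1/(R\varepsilon)$. By (4), the function $E=U+L^2$ satisfies $\int|E|\,ds\le C/R$ there. The function $v=\psi'/\psi-L$ obeys

$$v'=-2Lv-v^2-E.$$

While $|v|\le1/2$, and once $l\ge3/4$, this implies $|v|'\le-|v|+|E|$. Starting from (25), we obtain $|v|+\int|v|\,ds\le\eta$. For large $R$ the condition $|v|\le1/2$ therefore persists, and (25) holds across the whole overlap region.

Now set $\Psi=B(a,l)^{1/2}\varepsilon^l\psi$. Its Cauchy data at $y=1/R$ are bounded, so a subsequence converges locally, with derivatives, to a solution of (19). By (25), the limit has modulus $y^{L_0}(1+o(1))$ as $y\to0$. It therefore equals $\chi$ up to a constant phase.

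For a quasibound state, integrating (6) outward gives the exact identity

$$2\omega_II=F\big|_{z=\rho},\qquad I=\int_{z\ge\rho}(\omega_Rx^2-a)|\psi|^2ds.\tag{27}$$

Assume in addition that $\varepsilon x_c\to0$ and $\varepsilon\le C\omega_R$. The integrand of $I$ is negative only for $x<x_c$. By Sec. 5.2 and (25), $|\psi|^2\le Cz^{2l}/B$ on that part of the range. Its contribution is at most $C\omega_Rx_c^{2l+2}/B$ in modulus, which is $o(\omega_R\varepsilon^{-2l-2}/B)$. Fatou's lemma on the remaining part gives

$$\liminf\frac{B(a,l)\,\varepsilon^{2l+2}}{\omega_R}\,I\ge\mathcal N.\tag{28}$$

In particular, $I\ge c(\rho\varepsilon)^{-2l}/\omega_R\to\infty$. The term $O(\omega_I)$ in (26) can then be absorbed into (27), leaving

$$\omega_I=(1+o(1))\frac{\delta}{2I}.\tag{29}$$

### 5.4 The Spectrum

Fix $n\ge0$, let $\mu\to0$ with $a\mu$ bounded, and put

$$\ell=\sqrt{m^2+2a\mu}\longrightarrow L_0.$$

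Parametrize the frequency by $\kappa=\mu^2/(2N)$ and $\omega=\sqrt{\mu^2-\kappa^2}$. Here $N$ lies in the closed disc of radius $1/4$ about $n+L_0+\frac12$.

All the assumptions above hold with $\varepsilon=\mu^2$, $b=1$ and $k=1/(2N)$. They hold for every sequence of points in the disc, so the convergence is uniform in $N$. Choose $y_0$ so small that $\chi(y_0)\ne0$ throughout the disc. The ingoing solution divided by its value at $y_0$ is then analytic in $N$, and converges to $\chi/\chi(y_0)$.

For $y\ge y_0$, the function $W=y^{1/2}\psi$ satisfies

$$\frac{d^2W}{dy^2}+\left[-\frac1{4N^2}+\frac{\beta}{\mu^2y}+\frac{\frac14-L^2+m^2/x+a^2/x^2}{y^2}\right]W=0.$$

Here $\beta/\mu^2\to1$, and $m^2/x+a^2/x^2\to0$ uniformly. The standard integral equation for the decaying solution [16, Ch. 7] shows that, suitably normalized, it is analytic in $N$ and bounded by $Ce^{-cy}$. It converges to the Whittaker function $W_{N,L_0}(y/N)$.

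The Wronskian of the two solutions thus converges to a nonvanishing multiple of $1/\Gamma(L_0+\frac12-N)$ [15, §13.14]. By Hurwitz's theorem, it has a zero converging to $n+L_0+\frac12$. This zero is a quasibound state.

For this state, $|\Psi|^2\le Cy^{2l}$ for $\rho\varepsilon\le y\le1$, and $|\Psi|^2\le Ce^{-cy}$ for $y\ge1$. By dominated convergence, (28) becomes a limit with value $\mathcal N_n(L_0)$.

Finally, $\omega-\mu=O(\mu^3)$ gives $l-\ell=O(\mu^2)$. Since $\ln\rho\le\ln(C/\mu)$, we may replace $l$ by $\ell$ in both $B$ and $\varepsilon^{2l}$. Equation (29) now yields

$$\boxed{\ \mu-\omega_R\simeq\frac{\mu^3}{8\left(n+\ell+\frac12\right)^2},\qquad\omega_I=(1+o(1))\,(a-\omega_R)\,\frac{B(a,\ell)}{2\mathcal N_n(\ell)}\,\mu^{4\ell+3}.\ }\tag{30}$$

The levels are hydrogenic, but the effective angular momentum $\ell$ depends on the spin. Holding $\Omega_H$ fixed and taking $\mu$ small gives $\omega_I>0$. Hence growing modes exist at every spin.

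### 5.5 An Upper Bound for All Low Frequency Modes

To prove (1) and (2), we must exclude faster modes, including high overtones and modes that might not be hydrogenic. Consider any sequence of growing modes with $m$ fixed, $\omega_R\to0$ and $a\omega_R$ bounded.

First we verify (18) with $\varepsilon=|\omega|^2+|\kappa|$.

* If $a_0=0$, then $S_1\to\infty$, so $\omega_I/\omega_R\to0$. Also $\mu\to0$ by (13), so $\kappa\to0$.
* If $a_0>0$, then $S_2\to\infty$, so again $\omega_I/\omega_R\to0$. By (13), $|\kappa|^2\le\omega_R^3/(4\delta)+2\omega_R\omega_I=o(\omega_R^2)$, so $\rho\kappa\to0$.

Next, (25) shows that $P>0$ at $z=R\rho$ for a large fixed $R$. Beyond this point, (4) and (13) give

$$\operatorname{Re}U\le-\tfrac12+\omega_R^2z-\operatorname{Re}(\kappa^2)z^2,$$

since $\operatorname{Re}L^2\ge1$ and $\operatorname{Re}\beta\le\omega_R^2$. If $\operatorname{Re}\kappa^2\ge\omega_R^4/2$, this is nonpositive. Then $P'=|\psi'|^2-\operatorname{Re}U\,|\psi|^2\ge0$, so $P$ could not return to zero.

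Hence $\operatorname{Re}\kappa^2<\omega_R^4/2$. It follows that $\mu\simeq\omega_R$ and

$$\varepsilon^2\le C\left(\omega_R^4+\omega_R\omega_I\right).\tag{31}$$

This gives $\varepsilon\le C\omega_R$ and $\varepsilon^2x_c^2\le Ca(\omega_R^3+\omega_I)\to0$. We can therefore apply (28) and (29), obtaining

$$\frac{\omega_R\omega_I}{\varepsilon^2}\le CaB\,\varepsilon^{2l}\le C(\rho\varepsilon)^{2l}\to0.$$

Together with (31), this proves $\kappa=O(\mu^2)$ and $\operatorname{Im}\kappa^2=o(\mu^4)$.

We may now repeat the matching with $\varepsilon=\mu^2$. The limits satisfy $b=1$ and $k\ge0$, so (21) applies. As before, $l-\ell=O(\mu^2)$. We conclude that every such sequence obeys

$$\boxed{\ \mu\simeq\omega_R,\qquad\omega_I\le(1+o(1))\,(a-\omega_R)\,\frac{B(a,\ell)}{2\mathcal N_*(\ell)}\,\mu^{4\ell+3}.\ }\tag{32}$$

This bound also settles the status of the frequency formula of [9], which reads

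$$\frac{\beta}{2\kappa}=n+i\left(a-\omega-\tfrac12\sqrt{4a^2-1}\right).$$

At fixed $a>0$ and small $\mu$, its roots near $\omega=\mu$ have $\omega_I$ positive and of order $\mu^3$. By (32), a growing mode has $\omega_I=O(\mu^{4m+3})$. These roots are therefore not quasibound frequencies. The formula imposes only one of the two conditions needed for a confluent Heun polynomial [17].

## 6 The Maximum Growth Rate

Let $G_m(\Omega_H)$ be the supremum of $\omega_I$ over all masses and all growing modes with azimuthal number $m$, so that $G=\sup_{m\ge1}G_m$. We put $p=4m+3$. We will need

$$\mathcal N_n(1)=\frac{8N^5}{N^2-1/4},\qquad N=n+\tfrac32.$$

This increases with $n$, so $\mathcal N_*(1)=\mathcal N_0(1)=243/8$.

### 6.1 Slow Rotation

Fix $m$ and let $\Omega_H\to0$. Every growing mode has $\omega_R<a\to0$, so (32) applies. Since $\ell\ge m$ and $\mu<1$,

$$\omega_I\le(1+o(1))\frac{B(0,m)}{2\mathcal N_*(m)}\,(a-\omega_R)\,\omega_R^p,\qquad B(0,m)=\left(\frac{m!\,(m-1)!}{(2m-1)!}\right)^2.$$

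The product $(a-\omega_R)\omega_R^p$ has its unique maximum at $\omega_R=pa/(p+1)$. The state (30) attains the bound asymptotically when $\mu=pa/(p+1)$ and $n$ minimizes $\mathcal N_n(m)$, because $(\ell-m)\ln\mu\to0$. Thus

$$G_m\simeq\frac{B(0,m)}{2\mathcal N_*(m)}\,\frac{p^p}{(p+1)^{p+1}}\,(m\Omega_H)^{4m+4}.\tag{33}$$

For all $m$ at once, (14) and (15) give

$$G_m\le\frac{m\,\Omega_H^{m+1}}{1-\Omega_H^2}.$$

This is $O(\Omega_H^9)$ uniformly in $m\ge8$. For $2\le m\le7$, (33) is $o(\Omega_H^8)$. Therefore $G\simeq G_1$, which proves (1) and the optimal mass $\mu\simeq7\Omega_H/8$.

### 6.2 Fast Rotation

We first discard high frequencies and large azimuthal numbers. Fix $A>0$, let $\Omega_H$ be large, and recall that $a\ge\Omega_H$.

* If $\omega_R\ge a/2$, then $S_3=a/32$.
* If $1\le\omega_R\le a/2$, then $S_2\ge\frac14(\ln2)\sqrt{a/7}$.
* If $\omega_R<1$, then $S_2\ge\frac14\sqrt{m^2+a\omega_R/7}\,\ln a$.

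By (14), there is a constant $K_A$ such that, for all sufficiently large $\Omega_H$,

$$m>K_A\ \text{ or }\ a\omega_R>K_A\quad\Longrightarrow\quad\omega_I\le\Omega_H^{-A}.\tag{34}$$

Now fix $m$ and take $A=2m+4$. The modes with $a\omega_R\le K_A$ are covered by (32), and $\lambda=a\mu$ is bounded for them. Using (23) and $\delta\simeq a$,

$$\omega_I\le(1+o(1))\,\frac{\pi}{\Gamma(\ell)^2\mathcal N_*(\ell)}\,\frac{\lambda^3}{a^3}\left(\frac{\lambda^2}{2a}\right)^{2\ell},\qquad\ell=\sqrt{m^2+2\lambda}.\tag{35}$$

If $\lambda$ stays away from zero, this is $O(a^{-2m-3-c})$ for some $c>0$. If $\lambda\to0$, then $\ell-m\simeq\lambda/m$ and $(\lambda^2/2)^{2(\ell-m)}\to1$. The right side of (35) becomes

$$(1+o(1))\,\frac{\pi\,a^{-2m-3}}{4^m\Gamma(m)^2\mathcal N_*(m)}\;\lambda^p\exp\left[-(1+o(1))\frac{2\lambda\ln a}{m}\right].$$

Put $u=\lambda\ln a$. The function $u^pe^{-2u/m}$ has its unique maximum at $u=mp/2$, where it equals $(mp/2e)^p$. This gives an upper bound on $G_m$.

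The state (30) attains that bound asymptotically when $\mu=mp/(2a\ln a)$ and $n$ minimizes $\mathcal N_n(m)$. The modes discarded in (34) are negligible in comparison. Hence

$$\boxed{\ G_m\simeq\frac{\pi}{4^m\Gamma(m)^2\mathcal N_*(m)}\left(\frac{mp}{2e}\right)^{p}\frac{1}{(m\Omega_H)^{2m+3}(\ln\Omega_H)^{4m+3}}.\ }\tag{36}$$

Finally, (34) with $A=6$ removes all but finitely many $m$. Among those, (36) shows that $m=1$ dominates. This proves (2) and the optimal mass $\mu\simeq7/(2\Omega_H\ln\Omega_H)$.

The maxima found numerically in [7, 11] lie near the threshold $\omega_R=a$. By (17), all modes with $\omega_R\ge a/2$ have exponentially small growth rates at large spin. They must therefore be overtaken by the light modes in (36).

The logarithm in (2) comes from a competition. A larger mass draws the state toward the black hole, but it also raises $\ell$ and strengthens the centrifugal barrier.

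### 6.3 The Most Unstable Spin

We know that $G>0$, and that $G\to0$ as $\Omega_H\to0$ or $\Omega_H\to\infty$. A sequence of modes with $\omega_I\to\sup G$ therefore has $\Omega_H$ in a compact subset of $(0,\infty)$.

On such a set, (16) and (17) give $\omega_I\le a/(2\sinh cm)$, so $m$ is bounded. By (13), $\mu$ and $\omega$ are bounded as well. A subsequence converges, with a limiting $\omega_I>0$.

The Wronskian of the ingoing and decaying solutions is continuous in the parameters for $\omega_I>0$. The limit is therefore a growing mode, and $G$ attains its supremum at a finite spin.

## 7 Conclusions

In this work, we have determined the strongest superradiant instability of the photon-fluid black hole in both limits of the spin. Every growing mode lies in the window (13) and obeys the barrier bound (14). The light quasibound states are given by (30), and (32) shows that no other low frequency mode grows faster.

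These results give the sharp laws (1) and (2), and their versions (33) and (36) for each azimuthal number. Growing modes exist at every spin, contrary to the large spin conclusion of [9]. The existence of a most unstable spin, indicated numerically in [11], now follows analytically.

We have not determined the position or height of that maximum, nor explicit error terms in (1) and (2). The results also concern the Klein-Gordon model. In a real photon-fluid, dispersion becomes important near the horizon at sufficiently large spin [7]. Its effect on the light modes responsible for (2) is a natural next question.

## Appendix A: The Near Horizon Solution at Large Spin

We prove (24), assuming (18) and $a\to\infty$. Write $\psi=fg$, with

$$f=x^{1/2}e^{i\Theta},\qquad\Theta=a\ln(z/x)-\omega s,\qquad\Theta'=\frac ax-\omega.$$

Substitution in (3) gives $(f^2g')'=-f^2Dg$, where

$$D=\frac zx\left[\frac{z+2}{4x}-i\omega-m^2-2a\omega+\beta x-\kappa^2zx\right].$$

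For $z\le a$, (18) implies $|D|\le Cz/x$. Consider the integral equation

$$g(s)=1-\int_{-\infty}^sT(s,s_1)D(s_1)g(s_1)\,ds_1,\qquad T(s,s_1)=f(s_1)^2\int_{s_1}^sf^{-2}\,ds_2.$$

We have

$$f^{-2}=\frac{(e^{-2i\Theta})'}{-2i(a-\omega x)}.$$

On $z\le a$, the product $\omega x$ is bounded. Both the supremum and the total variation of $1/(a-\omega x)$ are therefore $O(1/a)$. Since $|e^{i\Theta}|=z^{\omega_I}$, one integration by parts gives

$$|T(s,s_1)|\le\frac{Cx_1}{a}\left(\frac z{z_1}\right)^{2|\omega_I|},\qquad z_1=e^{s_1},\quad x_1=1+z_1.$$

Eventually $2|\omega_I|\le1/2$. Using

$$\int_0^z(z/z_1)^{1/2}z_1^j\,dz_1=\frac{z^{j+1}}{j+\frac12},$$

the $j$th iterate is bounded by $(Cz/a)^j/\prod_{r=1}^j(r-\frac12)$. The series converges, and $g=1+O(z/a)$ uniformly on $z\le a$.

The other Frobenius solution would add to $g$ a term proportional to $z^{-2i(a-\omega)}$, which is not $O(z)$. Thus $fg$ is the normalized ingoing solution.

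Put $w=z/a$. Since $\omega\ln a\to0$, for $0<w\le1$ we have, locally uniformly,

$$a^{-1/2}\psi=w^{1/2}e^{-i/w}\big(1+O(w)\big)+o(1).$$

The coefficients of (3) converge locally uniformly in $w>0$ to those of

$$\varphi''+\left(w^{-2}-L_0^2\right)\varphi=0.$$

Every subsequence of $a^{-1/2}\psi$ therefore has a further subsequence converging, with derivatives, to a solution of this equation. The limit satisfies $\varphi=w^{1/2}e^{-i/w}(1+O(w))$ as $w\to0$. This is Bessel's equation in $1/w$, and the only solution with that behavior is the Hankel function in (24) [15, §10.17].
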